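\documentclass[11pt,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathpazo}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[shortlabels]{enumitem}

\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\hull}{hull}
\DeclareMathOperator{\supp}{supp}
\newcommand{\hE}{\hat{E}}
\newcommand{\uM}{\underline{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Rmax}{\mathbb{R}_{\max}}

\theoremstyle{definition}
\newtheorem{mydef}{Definition}[section]
\newtheorem{myeg}[mydef]{Example}
\newtheorem{rmk}[mydef]{Remark}
\newtheorem{notation}[mydef]{Notation}
\theoremstyle{plain}
\newtheorem{mythm}[mydef]{Theorem}
\newtheorem{lem}[mydef]{Lemma}
\newtheorem{pro}[mydef]{Proposition}
\newtheorem{cor}[mydef]{Corollary}
\newtheorem*{nothma}{Theorem A}
\newtheorem*{nothmb}{Theorem B}
\newtheorem*{nothmc}{Theorem C}
\newtheorem*{nothmd}{Theorem D}

\begin{document}

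\title{Closure Operators and Geometric Modules of Matroids over Tracts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05B35, 12K10, 14T10, 06C10, 52C40}
\keywords{Matroid, tract, idyll, closure operator, valuated matroid, semimodular module}

\begin{abstract}
Jun and Tolliver characterized valuated matroids by closure operators and suggested an extension to matroids over idylls. We determine exactly when the direct extension of their flats remembers the matroid; it fails to do so already over $\mathbb{F}_3$. We then show that, when elements are counted with multiplicity, four closure axioms characterize weak matroids over every tract, and strong matroids over every tract with the fusion property, including all hyperfields and partial fields. For oriented valuated matroids and for matroids over any idempotent semifield, three axioms on an ordinary closure operator suffice. As an application, simple matroids over an idempotent semifield correspond to finitely generated atomic semimodular modules, with no hypothesis on torsion.
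\end{abstract}

\maketitle

\section{Introduction}

Matroids, oriented matroids, valuated matroids and linear subspaces are all instances of matroids with coefficients. This theory was begun by Dress \cite{Dress} and recast in terms of tracts and idylls by Baker and Bowler \cite{BB} and Baker and Lorscheid \cite{BL}. Over a general tract one has descriptions by Grassmann--Pl\"ucker functions, circuits and dual pairs \cite{BB}, and by vectors \cite{And}.

Closure axioms have been available in three cases. For matroids they are the axioms of Mac Lane and Steinitz. For oriented matroids they are the convex closure axioms of Folkman and Lawrence \cite{FL} and B\"uchi and Fenton \cite{BF}. For valuated matroids they were given recently by Jun and Tolliver \cite[Theorem A]{JT}, who suggest in \cite[Remarks 1.1 and 3.6]{JT} that their approach should extend to idylls. This paper carries out that extension.

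Let $F$ be a tract with unit group $G$, and let $E$ be a finite set. As in \cite{JT}, we work on the set $\hE=(G\times E)\cup\{0\}$ of scalar multiples of elements of $E$. An ordinary closure operator allows an element to be used any number of times, which loses information when $1+1\neq 1$. We therefore take closures of finite \emph{formal sums} $s$ of elements of $\hE$, and write $v\preceq s$ for $v\in\cl(s)$. A \emph{multiclosure operator} is such a relation which is reflexive and transitive (Definition \ref{def:multi}). Algebraic closure operators are the special case that we call \emph{idempotent}.

The role played in \cite{JT} by the order of $\Rmax$ is taken by a \emph{hull}: a multiclosure operator on $F$ itself from which the null sums of $F$ can be read off (Definition \ref{def:hull}). Over a field one may let $a\preceq a_1+\dots+a_n$ mean $a=\sum a_i$, and over $\Rmax$ one may let it mean $a\le\max a_i$. A multiclosure operator on $\hE$ gives notions of loop, independent set and hyperplane in $E$ in the usual way (Definition \ref{def:span}).

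\begin{nothma}[Proposition \ref{pro:fusion}, Theorem \ref{thm:main}, Corollary \ref{cor:all}]
Let $F$ be a tract with a hull. Strong $F$-matroids on $E$ are in bijection with the multiclosure operators on $\hE$ which satisfy the following, where $\alpha$ denotes a formal sum of elements of $F$.
\begin{enumerate}[label=\textup{(C\arabic*)}]
\item If $v\preceq s$ and $g\in G$, then $gv\preceq gs$.
\item Let $x\in E$ and $a\in F$. If $a\preceq\alpha$, then $ax\preceq\alpha x$. The converse holds if $x$ is not a loop.
\item Suppose that $v\preceq s+\alpha y$, where $y\in E\setminus\supp s$ and $\supp s\cup\{y\}$ is independent. Then there is $c\in F$ with $c\preceq\alpha$, $v\preceq s+cy$ and $-cy\preceq s-v$.
\item If for every hyperplane $H$ there is a sum $h$ supported in $H$ with $v\preceq s+h$, then $v\preceq s$.
\end{enumerate}
A tract has a hull if and only if it satisfies the fusion axiom. For an arbitrary tract $F$, the same four axioms with a suitable hull characterize weak $F$-matroids, and one further axiom singles out the strong ones.
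\end{nothma}

The fusion axiom is due to Baker and Zhang \cite{BZ}, and holds for all hyperfields and partial fields. No perfection hypothesis is needed. If the hull is idempotent, as it can be chosen for the tropical, signed tropical and phase hyperfields, then the operators in Theorem A are algebraic closure operators in the usual sense. The further axiom for strong matroids over a tract without fusion is only a transcription of orthogonality, but it cannot be avoided by changing the hull (Example \ref{eg:nofusion}).

Our second result explains why multiplicities are needed. Following \cite[Remark 3.6]{JT}, call a subset of $\hE$ a \emph{flat} if it is closed under the circuits and under the null sums of $F$ (Definition \ref{def:flat}). Let $\langle1\rangle\subseteq F$ be the closure of $\{1\}$ under null sums, and let $U_F\subseteq G$ be its stabilizer.

\begin{nothmb}[Theorem \ref{thm:flats}]
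Let $F$ be any tract. Two strong $F$-matroids on $E$ have the same flats if and only if they have the same circuits modulo $U_F$. Flats determine all strong $F$-matroids if and only if $U_F$ is trivial.
\end{nothmb}

In general neither (C4) nor the independence hypothesis in (C3) can be dropped (Examples \ref{eg:C4} and \ref{eg:C3}). Both can be dropped for two families of tracts. One consists of all idempotent semifields, totally ordered or not. The other consists of the signed tropical hyperfields $\mathbb{S}_\Gamma$, whose matroids are the oriented valuated matroids with values in a totally ordered abelian group $\Gamma$. We use the idempotent hulls of Example \ref{eg:hulls}.

\begin{nothmc}[Theorem \ref{thm:ordered}]
Let $F$ be an idempotent semifield or $\mathbb{S}_\Gamma$. Strong $F$-matroids on $E$ are in bijection with the algebraic closure operators on $\hE$ which satisfy the following for all $S\subseteq\hE$, $A\subseteq F$ and $x,y\in E$.
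\begin{enumerate}[label=\textup{(A\arabic*)}]
\item $0\in\cl(\emptyset)$, and $\cl(gS)=g\cl(S)$ for $g\in G$.
\item $\hull(A)x\subseteq\cl(Ax)\cap Fx$, with equality if $x\notin\cl(\emptyset)$.
\item If $v\in\cl(S\cup Ay)$, then there is $c\in\hull(A)$ with $v\in\cl(S\cup\{cy\})$ and $-cy\in\cl(S\cup\{-v\})$.
\end{enumerate}
\end{nothmc}

For $F=\Rmax$ this recovers \cite[Theorem A]{JT}, and shows that the fifth axiom there is needed only for $S=\emptyset$. For trivial $\Gamma$ it is a form of the convex closure axioms for oriented matroids.

Jun and Tolliver also prove that simple valuated matroids correspond to $\Rmax$-modules which are atomic, semimodular and strongly torsion-free \cite[Theorem D]{JT}. The last condition has no counterpart in Birkhoff's theorem on geometric lattices. We remove it, together with the assumption that the scalars are totally ordered.

\begin{nothmd}[Theorem \ref{thm:modules}]
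Let $K$ be any idempotent semifield. Projective equivalence classes of simple $K$-matroids are in bijection with isomorphism classes of finitely generated atomic semimodular $K$-modules.
\end{nothmd}

\begin{rmk}
The set $\hE$, the shape of the exchange axiom, and the notions of atom and semimodularity for modules all come from \cite{JT}. According to \cite[Remark 1.1]{JT}, a similar closure theorem for valuated matroids appears in a thesis of Anderson. Hirai \cite{Hirai} characterizes integer-valued valuated matroids by uniform semimodular lattices. For \emph{perfect} tracts, Koulman and Lorscheid \cite{KL} describe matroids by lattices of linear subspaces of $F^E$, and Liu \cite{Liu} studies a class of modules in which linear independence defines a matroid. Their objects differ from the closure operators considered here. Closure of multisets is familiar in logic; see \cite{BBCT}. All ground sets in this paper are finite.
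\end{rmk}

\section{Preliminaries}

\subsection{Tracts and matroids}

For a set $P$ with a base point $0$, let $P^+$ be the free commutative monoid on $P\setminus\{0\}$. We call its elements \emph{sums} and identify $0$ with the empty sum. The \emph{terms} of a sum are thus nonzero. If $w$ is a term of $s$, then $s\setminus w$ is $s$ with one copy of $w$ removed. The expression $s-v$ always means $s+(-v)$; there is no cancellation.

\begin{mydef}
A \emph{tract} is a set $F=G\cup\{0\}$, where $G$ is an abelian group, together with a $G$-stable set $N_F\subseteq F^+$ of \emph{null} sums. One requires that $0\in N_F$, that $1\notin N_F$, and that there is a unique $-1\in G$ with $1+(-1)\in N_F$. It is an \emph{idyll} if $N_F$ is closed under addition. It satisfies the \emph{fusion axiom} if
\[
\alpha+z\in N_F\ \text{ and }\ \beta-z\in N_F\quad\Longrightarrow\quad\alpha+\beta\in N_F\qquad(\alpha,\beta\in F^+,\ z\in F).
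\]
\end{mydef}

In a tract $(-1)^2=1$, and for $a,b\in F$ the sum $a-b$ is null exactly when $a=b$. Partial fields and hyperfields satisfy the fusion axiom \cite{BZ}.

\begin{notation}
We write $ax$ for $(a,x)\in\hE$, with $1x=x$ and $0x=0$. Every $s\in\hE^+$ is uniquely of the form $\sum_{e\in E}\alpha_ee$ with $\alpha_e\in F^+$, and $\supp s=\{e\mid\alpha_e\neq0\}$. A function $Y:E\to F$ extends to $\hE$ by $Y(ae)=aY(e)$, and then additively to a map $\hE^+\to F^+$. We often omit the braces around a singleton.
\end{notation}

We use the description of matroids by dual pairs \cite[Theorems 3.26 and 3.27]{BB}, with the trivial involution, as our definition.

\begin{mydef}
A \emph{strong $F$-matroid} $M$ on $E$ consists of a matroid $\uM$ on $E$, a $G$-stable set of sums $X=\sum_eX(e)e$ with $X(e)\in F$, called \emph{circuits}, and a $G$-stable set of functions $Y:E\to F$, called \emph{cocircuits}, such that:
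\begin{enumerate}
\item taking supports gives bijections from the $G$-orbits of circuits and of cocircuits of $M$ to the circuits and the cocircuits of $\uM$, respectively;
\item $Y(X)\in N_F$ for every circuit $X$ and cocircuit $Y$.
\end{enumerate}
For a \emph{weak} $F$-matroid, (2) is required only when $Y(X)$ has at most three terms. Unless stated otherwise, $F$-matroids are strong.
\end{mydef}

In a matroid, any two elements of a circuit form its intersection with some cocircuit, and dually. Hence the circuits of $M$ determine its cocircuits.

\subsection{Closure operators and hulls}

\begin{mydef}\label{def:multi}
A \emph{multiclosure operator} on a pointed set $P$ is a map $\cl:P^+\to2^P$ such that, writing $v\preceq s$ for $v\in\cl(s)$, the following hold for all $v,w\in P$ and $s,t\in P^+$:
\begin{enumerate}
\item $v\preceq v$;
\item (cut) if $v\preceq s+w$ and $w\preceq t$, then $v\preceq s+t$.
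\end{enumerate}
The case $w=0$ is included. The operator is \emph{idempotent} if $0\preceq w$ for all $w$, and $v\preceq s+w+w$ implies $v\preceq s+w$.
\end{mydef}

For an idempotent operator, $\cl(s)$ depends only on the set of terms of $s$ and is monotone in this set. For $S\subseteq P$, let $\cl(S)$ be the union of the $\cl(s)$ over all sums with terms in $S$. This identifies idempotent multiclosure operators with algebraic closure operators on $P$ such that $0\in\cl(\emptyset)$. We use this identification freely.

If $P$ carries an involution $v\mapsto-v$ fixing $0$, we call a sum $s$ \emph{balanced} if $-w\preceq s\setminus w$ for every term $w$ of $s$.

\begin{mydef}\label{def:hull}
Let $G$ be an abelian group with a chosen element $-1$ of square $1$, and let $F=G\cup\{0\}$. A \emph{hull on $F$} is a multiclosure operator on $F$ such that:
\begin{enumerate}[label=(H\arabic*)]
\item $a\preceq\alpha$ implies $ga\preceq g\alpha$ for $g\in G$;
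\item for $a,b\in F$, the relation $a\preceq0$ implies $a=0$, and $a\preceq b\preceq a$ implies $a=b$;
\item $0\preceq1+(-1)$.
\end{enumerate}
A \emph{tract with a hull} is a tract $F$ together with a hull whose balanced sums are exactly the null sums. For an idempotent hull we write $\hull(A)$ for the closure of $A\subseteq F$.
\end{mydef}

If $\alpha\in F^+$ is balanced, then
\begin{equation}\label{eq:zero}
0\preceq\alpha.
\end{equation}
This is clear for the empty sum. If $\alpha$ has a term $a$, apply cut to $0\preceq a-a$ and $-a\preceq\alpha\setminus a$.

\begin{pro}\label{pro:fusion}
The balanced sums of any hull form the null set of a tract satisfying the fusion axiom. Conversely, a tract satisfying the fusion axiom has a hull, namely the \emph{canonical hull} given by $a\preceq\alpha\iff\alpha-a\in N_F$.
\end{pro}
\begin{proof}
The balanced sums are $G$-stable by (H1) and include the empty sum. By (H2), the sum $1$ is not balanced, and $1+a$ is balanced exactly when $a=-1$. Suppose that $\alpha+z$ and $\beta-z$ are balanced. Then $z\preceq\beta$, by definition if $z\ne0$ and by \eqref{eq:zero} if $z=0$. For a term $a$ of $\alpha$ we have $-a\preceq(\alpha\setminus a)+z$, so $-a\preceq(\alpha\setminus a)+\beta$ by cut. The terms of $\beta$ are treated in the same way, so $\alpha+\beta$ is balanced.

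For the canonical relation, cut is the fusion axiom, and $a\preceq b$ means $a=b$ when $a,b\in F$. The remaining assertions are immediate.
\end{proof}

\begin{myeg}\label{eg:hulls}
The following hulls are idempotent.
\begin{enumerate}
\item Let $K$ be a commutative idempotent semifield, with addition written $\vee$. Put $-1=1$, and let $a\preceq a_1+\dots+a_n$ mean $a\le a_1\vee\dots\vee a_n$. A sum is balanced when it satisfies the bend relations, that is, when omitting any one term does not change the join. We regard $K$ as a tract in this way. For $K=\mathbb{B}$ and $K=\Rmax$, the $K$-matroids are the matroids and the valuated matroids.
\item Let $\Gamma$ be a totally ordered abelian group and $G=\{\pm1\}\times\Gamma$, so that each $a\in G$ has a sign and an absolute value $|a|\in\Gamma$. Let $a\preceq\alpha$ mean that $a=0$, or that some term $b$ of $\alpha$ has the same sign as $a$ and $|b|\ge|a|$. A nonempty sum is balanced when its largest absolute value occurs with both signs. This gives the signed tropical hyperfield $\mathbb{S}_\Gamma$.
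\item Let $G\subseteq\mathbb{C}$ be the unit circle, and let $a\preceq\alpha$ mean that $a$ is a nonnegative real combination of the terms of $\alpha$. A sum is balanced when some strictly positive combination of its terms vanishes. This gives the phase hyperfield.
\end{enumerate}
\end{myeg}

\section{The closure operator of a matroid over a tract}

Until Corollary \ref{cor:all}, $F$ is a tract with a fixed hull.

\begin{mydef}\label{def:span}
Given a multiclosure operator on $\hE$ and $A\subseteq E$, let
\[
\sigma(A)=\{x\in E\mid x\preceq s\text{ for some $s$ with }\supp s\subseteq A\}.
\]
A \emph{loop} is an element of $\sigma(\emptyset)$. A set $I$ is \emph{independent} if $x\notin\sigma(I\setminus x)$ for all $x\in I$. A \emph{hyperplane} is a maximal proper subset $H\subset E$ with $\sigma(H)=H$. We write $v\preceq_Hs$ if $v\preceq s+h$ for some sum $h$ supported in $H$. This is again a multiclosure operator.
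\end{mydef}

\begin{mydef}
The \emph{closure operator} $\cl_M$ of an $F$-matroid $M$ is given by
\[
v\preceq_Ms\iff Y(v)\preceq Y(s)\text{ for every cocircuit $Y$ of $M$}.
\]
\end{mydef}

This is a multiclosure operator, and it is idempotent if the hull is. For vectors over a field with the canonical hull, $v\preceq_Ms$ says that $v$ is the vector sum of the terms of $s$.

An \emph{expansion} of $v\in\hE$ is a sum $u$ such that either $u=v$, or $v\neq0$ and $u-v$ is a circuit. An expansion has at most one term on each element of $E$, and $Y(u-v)$ is null for every cocircuit $Y$.

\begin{lem}\label{lem:expansion}
Let $I$ be independent in $\uM$, and suppose that $\supp v$ lies in the $\uM$-closure of $I$. Then $v$ has an expansion $u=\sum_{e\in I}c_ee$. For $e\in I$ there is a cocircuit $Y_e$ which vanishes on $I\setminus e$ and has $Y_e(e)=1$, and we have $c_e=Y_e(v)$.
\end{lem}
\begin{proof}
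If $\supp v\subseteq I$, take $u=v$. Otherwise scale the fundamental circuit of $\supp v$ so that $-v$ is one of its terms. Some hyperplane of $\uM$ contains $I\setminus e$ but not $e$, which gives $Y_e$. Finally, $Y_e(u-v)=c_e-Y_e(v)$ is null.
\end{proof}

It will be useful to consider all the operators that could reasonably be attached to $M$.

\begin{mydef}
A multiclosure operator on $\hE$ is \emph{compatible with $M$} if it satisfies (C1) and the following:
\begin{enumerate}[(i)]
\item $a\preceq\alpha$ implies $ax\preceq\alpha x$ for all $x\in E$;
\item every circuit of $M$ is balanced;
\item $v\preceq s$ implies $v\preceq_Ms$.
\end{enumerate}
\end{mydef}

The operator $\cl_M$ is compatible with $M$. Only (ii) needs comment. Let $w$ be a term of a circuit $X$ and let $Y$ be a cocircuit. Since $Y(X)$ is null, $-Y(w)\preceq Y(X\setminus w)$ holds by the definition of a hull if $Y(w)\ne0$, and by \eqref{eq:zero} if $Y(w)=0$.

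\begin{pro}\label{pro:compatible}
Let $\preceq$ be compatible with $M$. Then $\sigma$ is the closure operator of $\uM$, and $\preceq$ satisfies \textup{(C1)--(C3)}. Moreover, $\preceq$ is compatible with no other $F$-matroid.
\end{pro}
\begin{proof}
If $u=\sum_ec_ee$ is an expansion of $v$, then
\begin{equation}\label{eq:expansion}
v\preceq u\qquad\text{and}\qquad-c_yy\preceq\sum_{e\ne y}c_ee-v\quad\text{for all }y\in E.
\end{equation}
Indeed, $u-v$ is balanced, which gives the first relation and, when $c_y\neq0$, the second. When $c_y=0$, the second follows by cut from $0\preceq v-v$ and $v\preceq u$.

If $x$ lies in the $\uM$-closure of $A$, then $x\in\sigma(A)$ by Lemma \ref{lem:expansion} and \eqref{eq:expansion}. Otherwise some cocircuit vanishes on $A$ but not on $x$, and $x\notin\sigma(A)$ by (iii) and (H2). So $\sigma$ is the closure operator of $\uM$. If $x$ is not a loop, some cocircuit has $Y(x)=1$, and (iii) gives the converse statement in (C2).

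For (C3), put $I=\supp s\cup y$ and write $s=\sum_{e\in I\setminus y}\alpha_ee$ and $\alpha_y=\alpha$. As $\supp v\subseteq\sigma(I)$, there is an expansion $\sum_{e\in I}c_ee$ of $v$. By Lemma \ref{lem:expansion} and (iii),
\begin{equation}\label{eq:coefficients}
c_e=Y_e(v)\preceq\alpha_e\qquad(e\in I).
\end{equation}
Thus $c_ee\preceq\alpha_ee$ by (i). Cutting these relations, for $e\neq y$, into \eqref{eq:expansion} gives $v\preceq s+c_yy$ and $-c_yy\preceq s-v$.

Suppose that $\preceq$ is also compatible with $M'$. Then $\uM'=\uM$. Let $X$ and $X'$ be circuits of $M$ and $M'$ with the same support $C$, scaled so that $X(x)=X'(x)=-1$ for some $x\in C$. Given $y\in C\setminus x$, choose a cocircuit $Y$ of $M'$ whose support meets $C$ in $\{x,y\}$, with $Y(y)=1$. Since $Y(X')$ is null, $Y(x)=X'(y)$. Applying $Y$ to the relation $x\preceq X\setminus(-x)$ gives $X'(y)\preceq X(y)$. By symmetry and (H2), $X=X'$.
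\end{proof}

We now go in the other direction. The first step recovers the underlying matroid.

\begin{lem}\label{lem:underlying}
If $\preceq$ satisfies \textup{(C1)--(C3)}, then $\sigma$ is the closure operator of a matroid on $E$.
\end{lem}
\begin{proof}
By (C1) and cut,
\begin{equation}\label{eq:replace}
v\preceq s+h,\ \ \supp h\subseteq\sigma(A)\quad\Longrightarrow\quad v\preceq s+h'\text{ for some $h'$ with }\supp h'\subseteq A.
\end{equation}
It follows that $\sigma$ is a closure operator. Subsets of independent sets are independent. We also have the following restricted exchange property:
\begin{equation}\label{eq:steinitz}
I\cup y\text{ independent},\ \ x\in\sigma(I\cup y)\setminus\sigma(I)\quad\Longrightarrow\quad y\in\sigma(I\cup x).
\end{equation}
To see this, apply (C3) to a relation $x\preceq s+\alpha y$ with $\supp s\subseteq I$. The resulting $c$ is nonzero since $x\notin\sigma(I)$, and $-cy\preceq s-x$.

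\underline{Claim}: If $I$ is independent and $x\notin\sigma(I)$, then $I\cup x$ is independent.

We use induction on $|I|$. If the claim fails, some $y\in I$ lies in $\sigma(J\cup x)$, where $J=I\setminus y$. The set $J\cup x$ is independent by induction, and $y\notin\sigma(J)$. Then \eqref{eq:steinitz} gives $x\in\sigma(J\cup y)=\sigma(I)$, a contradiction.

Now let $x\in\sigma(A\cup y)\setminus\sigma(A)$, and let $I$ be a maximal independent subset of $A$. By the claim, $\sigma(I)=\sigma(A)$. Since $y\notin\sigma(A)$, the claim also shows that $I\cup y$ is independent. As $\sigma(I\cup y)=\sigma(A\cup y)$, we obtain $y\in\sigma(I\cup x)\subseteq\sigma(A\cup x)$ from \eqref{eq:steinitz}. This is the Mac Lane--Steinitz axiom.
\end{proof}

The next lemma says that modulo a hyperplane the operator is a copy of the hull. It produces the cocircuits.

\begin{lem}\label{lem:cocircuit}
Suppose that $\preceq$ satisfies \textup{(C1)--(C3)}. Let $H$ be a hyperplane and $x\in E\setminus H$.
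\begin{enumerate}
\item $ax\preceq_H\alpha x$ if and only if $a\preceq\alpha$.
\item For each $v\in\hE$ there is a unique $Y(v)\in F$ with $v\preceq_HY(v)x\preceq_Hv$. We have $Y(av)=aY(v)$ for $a\in F$.
\item $v\preceq_Hs$ if and only if $Y(v)\preceq Y(s)$. The zero set of $Y$ in $E$ is $H$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $I$ be a basis of $H$, so that $I\cup x$ is a basis of $E$.

(1): One direction is (C2). For the other, use \eqref{eq:replace} to write $ax\preceq\alpha x+h$ with $\supp h\subseteq I$, and choose $\supp h$ minimal. Suppose that $h=h'+\beta y$ with $\beta\ne0$ and $y\notin\supp h'$. By (C3) there is $c$ with
\[
ax\preceq\alpha x+h'+cy\qquad\text{and}\qquad-cy\preceq\alpha x+h'-ax.
\]
The second relation forces $c=0$, because $I\cup x$ is independent. The first then contradicts minimality. Hence $h=0$, and $a\preceq\alpha$ by (C2).

(2): By \eqref{eq:replace}, $v\preceq h+\alpha x$ for some $\alpha$ and some $h$ supported in $I$. By (C3) there is $c$ with $v\preceq h+cx$ and $-cx\preceq h-v$. Multiplying the latter by $-1$ gives $cx\preceq_Hv$. Uniqueness follows from (1) and (H2). Homogeneity follows from uniqueness and (C1).

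(3): By (2) and cut, we may replace $v$ by $Y(v)x$ and each term $w$ of $s$ by $Y(w)x$, or the reverse. So $v\preceq_Hs$ is equivalent to $Y(v)x\preceq_HY(s)x$, and (1) applies. In particular, $Y(e)=0$ if and only if $e\preceq_H0$, that is, $e\in\sigma(H)=H$.
\end{proof}

\begin{pro}\label{pro:construct}
If $\preceq$ satisfies \textup{(C1)--(C3)}, then it is compatible with an $F$-matroid $M$. It satisfies \textup{(C4)} if and only if it equals $\preceq_M$.
\end{pro}
\begin{proof}
Let $\uM$ be the matroid of Lemma \ref{lem:underlying}. For each hyperplane choose one function $Y$ as in Lemma \ref{lem:cocircuit}, and take the $G$-multiples of these functions as cocircuits.

Let $C$ be a circuit of $\uM$. We construct a balanced sum with support $C$. Fix $x\in C$ and put $I=C\setminus x$. For $y\in I$, choose a hyperplane $H_y$ containing $I\setminus y$ but not $y$. Let $Y_y$ be the function that Lemma \ref{lem:cocircuit} attaches to $H_y$ and $y$, and put $c_y=Y_y(x)$. We have $c_y\ne0$, since otherwise $y\in\sigma(C\setminus y)\subseteq H_y$.

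Suppose that $x\preceq s+\alpha y$ with $\supp s\subseteq I\setminus y$. The element $c$ given by (C3) satisfies $x\preceq_{H_y}cy\preceq_{H_y}x$, so $c=c_y$. Thus
\begin{equation}\label{eq:step}
x\preceq s+\alpha y\quad\Longrightarrow\quad x\preceq s+c_yy\ \text{ and }\ {-c_yy}\preceq s-x.
\end{equation}
Start from any relation $x\preceq\sum_{y\in I}\alpha_yy$ and apply \eqref{eq:step} once for each $y\in I$. This gives $x\preceq u$, where $u=\sum_{y\in I}c_yy$. Applying \eqref{eq:step} to $x\preceq u$ itself gives $-c_yy\preceq(u\setminus c_yy)-x$ for every $y\in I$. Hence $u-x$ is balanced. Take its $G$-multiples as the circuits with support $C$; they are balanced by (C1).

By Lemma \ref{lem:cocircuit}(3), $v\preceq s$ implies $Y(v)\preceq Y(s)$ for every cocircuit $Y$. So $Y(X)$ is balanced, and therefore null, for every circuit $X$. We have constructed an $F$-matroid $M$ with which $\preceq$ is compatible.

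Finally, Lemma \ref{lem:cocircuit}(3) shows that the hypothesis of (C4) is equivalent to $v\preceq_Ms$. So (C4) is the converse of (iii).
\end{proof}

\begin{mythm}\label{thm:main}
Let $F$ be a tract with a hull. The map $M\mapsto\cl_M$ is a bijection from strong $F$-matroids on $E$ to multiclosure operators on $\hE$ satisfying \textup{(C1)--(C4)}. If the hull is idempotent, then so are all these operators.
\end{mythm}
\begin{proof}
By Proposition \ref{pro:compatible}, $\cl_M$ satisfies (C1)--(C3) and is compatible only with $M$. In particular the map is injective. By Proposition \ref{pro:construct}, $\cl_M$ satisfies (C4) and the map is surjective.
\end{proof}

Now let $F$ be any tract. Let $F^w$ be the tract obtained from $F$ by declaring every sum with at least four terms to be null. By definition, weak $F$-matroids are the same as strong $F^w$-matroids.

\begin{cor}\label{cor:all}
For every tract $F$, the tract $F^w$ satisfies the fusion axiom. With its canonical hull, \textup{(C1)--(C4)} characterize weak $F$-matroids. The strong $F$-matroids correspond to the operators which also satisfy the following.
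\begin{enumerate}
\item[\textup{(C5)}] Let $v\preceq w_1+\dots+w_n$, where the $w_i$ are nonzero multiples of distinct elements of an independent set. Let $H$ be a hyperplane and $x\notin H$. If $v\preceq_Hax$ and $w_i\preceq_Ha_ix$ with $a,a_i\in F$, then $a_1+\dots+a_n-a\in N_F$.
\end{enumerate}
\end{cor}
\begin{proof}
Let $\alpha+z$ and $\beta-z$ be null in $F^w$. If $\alpha$ has at most one term, then $\alpha=-z$, and $\alpha+\beta=\beta-z$ is null. The same applies to $\beta$. Otherwise $\alpha+\beta$ has at least four terms. So $F^w$ satisfies the fusion axiom, and Theorem \ref{thm:main} applies.

In the canonical hull, $a\preceq b$ means $a=b$ for $a,b\in F$. By \eqref{eq:expansion} and \eqref{eq:coefficients}, the first hypothesis of (C5) therefore says that $u=\sum w_i$ is an expansion of $v$. Every circuit arises as such a sum $u-v$. By Lemma \ref{lem:cocircuit}, the remaining hypotheses say that $a=Y(v)$ and $a_i=Y(w_i)$, where $Y$ is the cocircuit with zero set $H$ and $Y(x)=1$. So (C5) says that $Y(X)\in N_F$ for all circuits $X$ and cocircuits $Y$.
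\end{proof}

We end the section with three examples concerning the form of the axioms.

\begin{myeg}\label{eg:nofusion}
Let $F=\{0,1\}$ with $N_F=\{0,\,1+1,\,1+1+1\}$. Then $U_{2,4}$ is a strong $F$-matroid, while $U_{3,6}$ is not, since it has a circuit and a cocircuit meeting in four elements. A hull on $\{0,1\}$ which admits $U_{2,4}$ makes $1+1+1$ balanced. By fusion, every sum of at least two terms is then balanced, so this hull admits all matroids. Thus no hull makes (C1)--(C4) describe the strong $F$-matroids.
\end{myeg}

\begin{myeg}\label{eg:C4}
Take $F=\mathbb{Q}$ with the canonical hull, and let $M$ be given by the vectors $e_1=(1,0)$, $e_2=(0,1)$, $e_3=(1,2)$, $e_4=(2,3)$. Delete from $\preceq_M$ the relations $ge_4\preceq ge_1+ge_2+ge_3$ for $g\in G$. No vector sum of two of $e_1,e_2,e_3$ lies in $\hE$, so a deleted relation can only be obtained by cut from itself. What remains is therefore a multiclosure operator, and it is compatible with $M$. It satisfies (C1)--(C3) but not (C4).
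\end{myeg}

\begin{myeg}\label{eg:C3}
Let $G=\{t^n\mid n\in\mathbb{Z}\}$ with $-1=1$. Let $\hull(A)$ consist of $0$ and the powers of $t$ whose exponents lie between two exponents occurring in $A$. Let $M$ be the matroid on $\{x,y\}$ with circuit $x+y$. Every operator compatible with $M$ has $tx\preceq x+t^2y$. The conclusion of (C3) would require $c\in\{0,t^2\}$, but $tx\not\preceq x$ and $t^2y\not\preceq x+tx$. So the independence hypothesis in (C3) is needed, even for an idempotent hull.
\end{myeg}

\section{Flats and algebraic closure operators}

\subsection{Flats over an arbitrary tract}

Let $F$ be any tract. Call $A\subseteq F$ \emph{additively closed} if $0\in A$, and if $-a\in A$ whenever $a$ is a term of a null sum $\alpha$ and all terms of $\alpha\setminus a$ lie in $A$. Let $\langle A\rangle$ be the smallest additively closed set containing $A$. This is an algebraic closure operator which commutes with $G$, and $\langle\emptyset\rangle=\{0\}$. Put
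\[
U_F=\{g\in G\mid g\langle1\rangle=\langle1\rangle\}.
\]

\begin{mydef}\label{def:flat}
A \emph{flat} of an $F$-matroid $M$ is a subset $P\subseteq\hE$ containing $0$ such that:
\begin{enumerate}
\item $\{a\in F\mid ax\in P\}$ is additively closed for every $x\in E$;
\item if $w$ is a term of a circuit $X$ and all terms of $X\setminus w$ lie in $P$, then $-w\in P$.
\end{enumerate}
\end{mydef}

For $F=\Rmax$ these are the flats of \cite[Definition 3.5]{JT}.

Additively closed sets are $U_F$-stable, since $ga\in a\langle1\rangle=\langle a\rangle$ for $g\in U_F$. So $\langle\cdot\rangle$ descends to $\bar F=F/U_F$. It is an idempotent hull there, because $\langle a\rangle=\langle b\rangle$ holds for $a,b\in G$ exactly when $a/b\in U_F$. By Proposition \ref{pro:fusion}, its balanced sums make $\bar F$ a tract. Null sums of $F$ have balanced images. Hence reducing the circuits and cocircuits of a strong $F$-matroid $M$ modulo $U_F$ gives a strong $\bar F$-matroid $\bar M$.

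\begin{mythm}\label{thm:flats}
Let $F$ be a tract.
\begin{enumerate}
\item Strong $F$-matroids $M$ and $M'$ on $E$ have the same flats if and only if $\bar M=\bar M'$.
\item Flats determine all strong $F$-matroids if and only if $U_F$ is trivial.
\item $F$ has an idempotent hull if and only if $F\to\bar F$ is an isomorphism of tracts.
\end{enumerate}
\end{mythm}
\begin{proof}
(1): Flats are $U_F$-stable. They are therefore the preimages of those subsets of $\hE/U_F$ which contain $0$, are closed under the hull of $\bar F$ on each line $\bar Fx$, and satisfy Definition \ref{def:flat}(2) for $\bar M$. So $\bar M$ determines the flats.

These subsets are the closed sets of an algebraic closure operator, which clearly satisfies (C1), (i) and (ii) for $\bar M$. It satisfies (iii) because each set $\cl_{\bar M}(s)$ is one of its closed sets. So it is compatible with $\bar M$, and it determines $\bar M$ by Proposition \ref{pro:compatible}.

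(2): One direction follows from (1). If $1\ne g\in U_F$, then the rank one matroids on $\{x,y\}$ with circuits $x-y$ and $x-gy$ are distinct and have the same flats.

(3): The tract $\bar F$ has an idempotent hull. Conversely, the closed sets of an idempotent hull for $F$ are additively closed, so $\langle A\rangle\subseteq\hull(A)$ for all $A$. By (H2), $U_F$ is trivial. Every sum balanced for $\langle\cdot\rangle$ is balanced for the given hull, hence null. So $N_{\bar F}=N_F$.
\end{proof}

\begin{myeg}
For a field of characteristic $p>0$ we have $U_F=\mathbb{F}_p^\times$. In particular, flats over $\mathbb{F}_p$ remember only the underlying matroid.

Dropping condition (1) of Definition \ref{def:flat} does not repair this. Let $M$ consist of the four points of the projective line over $\mathbb{F}_3$, so that $\hE=\mathbb{F}_3^2$. Condition (2) says that $P$ is closed under adding two independent vectors. Starting from independent $u$ and $w$, this produces $u+w$, $u-w$, $w-u$, $-u-w$, $-u$ and $-w$. So the sets satisfying (2) are $\hE$ and the subsets of single lines. These do not change when an element of $E$ is rescaled by $-1$, although $M$ does.
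\end{myeg}

\subsection{Idempotent semifields and signed tropical hyperfields}

We first treat the \emph{totally ordered case}, in which $F$ is $\mathbb{S}_\Gamma$ or a totally ordered idempotent semifield. In a semifield we put $|a|=a$ and call every nonzero element positive. Let $\OO$ consist of $0$ and the positive $c$ with $|c|\le1$. In both cases $\hull(A)=\OO A\cup\{0\}$. Hence every term $a$ of a null sum satisfies $-a\in\OO b$ for some other term $b$.

The following is a Farkas lemma for $F$-matroids. Its proof adapts the deletion and contraction argument used for oriented matroids \cite{BLV}. For Farkas lemmas for matrices over signed tropical numbers, see \cite{LV,MS}.

\begin{lem}\label{lem:farkas}
In the totally ordered case, let $M$ be an $F$-matroid, let $S\subseteq\hE$ be finite, and let $Z\subseteq E$ and $0\ne v\in\hE$. Then one of the following holds.
\begin{enumerate}[label=\textup{(\alph*)}]
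\item Some expansion of $v$ has each of its terms supported in $Z$ or lying in $\OO S$.
\item Some cocircuit $Y$ vanishes on $Z$ and satisfies $Y(v)=1$ and $1\notin\OO Y(w)$ for all $w\in S$.
\end{enumerate}
In particular, every $v\in\cl_M(S)$ has an expansion with all terms in $\OO S$.
\end{lem}
\begin{proof}
We use induction on $|S|$, for all $Z$ at once. If $S=\emptyset$, then (a) holds when $\supp v$ lies in the $\uM$-closure of $Z$, and (b) holds otherwise. Suppose that $S\ne\emptyset$ and that both (a) and (b) fail for $(S,Z)$.

Fix $w\in S$. Since (a) fails for $(S\setminus w,Z)$, there is a cocircuit $Y_w$ satisfying (b) for this pair. As it does not satisfy (b) for $(S,Z)$, the element $Y_w(w)$ is positive and $|Y_w(w)|\ge1$. In particular $w\neq0$; let $\supp w=\{y\}$.

Next, (b) fails for $(S\setminus w,Z\cup y)$, since such a cocircuit would vanish on $w$. So (a) holds for this pair. An expansion has at most one term on $y$, so we obtain an expansion of $v$ of the form
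\[
u_w=c_ww+u_w',\qquad c_w\in F,
\]
where each term of $u'_w$ is supported in $Z$ or lies in $\OO(S\setminus w)$. Since (a) fails for $(S,Z)$, we have $c_w\notin\OO$.

The null sum $Y_w(u_w-v)$ has the term $-1$, so it has another term $b$ with $1\in\OO b$. By the choice of $Y_w$, this term does not come from $u'_w$. Thus $c_wY_w(w)$ is positive, and so is $c_w$. As $c_w\notin\OO$, we conclude that $|c_w|>1$. This holds for every $w\in S$.

Now let $Y$ be any one of the cocircuits just constructed, and choose $w\in S$ to maximize $|Y(w)|$. Then $|Y(w)|\ge1$. In $Y(u_w-v)$, the term $c_wY(w)$ has absolute value greater than $|Y(w)|$, and every other term has absolute value at most $|Y(w)|$. So this sum is not null, a contradiction.

For the last assertion we may assume $v\neq0$. Take $Z=\emptyset$, and note that (b) contradicts $v\in\cl_M(S)$.
\end{proof}

\begin{lem}\label{lem:total}
In the totally ordered case, $\cl_M$ satisfies \textup{(A3)}, and it is the only idempotent operator compatible with $M$.
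\end{lem}
\begin{proof}
Let $\cl$ be idempotent and compatible with $M$, and let $v\in\cl_M(S)$. We may assume that $S$ is finite. By Lemma \ref{lem:farkas}, $v$ has an expansion with terms in $\OO S\subseteq\cl(S)$. So $v\in\cl(S)$ by \eqref{eq:expansion}. Together with (iii), this gives $\cl=\cl_M$.

If $v\in\cl_M(S\cup Ay)$, choose an expansion of $v$ with terms in $\OO(S\cup Ay)$. If all its terms lie in $\OO S$, then (A3) holds with $c=0$. Otherwise one term is $cy$ with $c\in\OO A$. The other terms are not supported on $y$, so they lie in $\OO S$. Now (A3) follows from \eqref{eq:expansion}.
\end{proof}

Let $K$ be an arbitrary idempotent semifield. Then $K^\times$ is an abelian lattice-ordered group, with $a\wedge b=(a^{-1}\vee b^{-1})^{-1}$; we also put $a\wedge0=0$. Every abelian lattice-ordered group is a subdirect product of totally ordered groups \cite{Clifford}. So there is a nonempty family $\Pi$ of surjective homomorphisms $\pi:K\to K_\pi$ onto totally ordered idempotent semifields such that
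\[
a\le b\iff\pi(a)\le\pi(b)\text{ for all }\pi\in\Pi.
\]
Each $\pi$ preserves $\vee$ and $\wedge$. Applying $\pi$ to the circuits and cocircuits of a $K$-matroid $M$ gives a $K_\pi$-matroid $\pi M$ with the same underlying matroid. By the definition of $\cl_M$,
\begin{equation}\label{eq:local}
v\in\cl_M(S)\iff\pi v\in\cl_{\pi M}(\pi S)\text{ for all }\pi\in\Pi\qquad(S\text{ finite}).
\end{equation}

For finite $S\subseteq\hE$, put $s_e=\bigvee\{a\mid ae\in S\}$. If $x\in E$ is not a loop, it has finitely many expansions $u=\sum_eu(e)e$, all nonempty. Define
\[
\rho_x(S)=\bigvee_u\ \bigwedge_{e\in\supp u}\frac{s_e}{u(e)}.
\]
The expansions of $x$ in $\pi M$ are the images of those in $M$, so $\pi(\rho_x(S))=\rho_x(\pi S)$.

\begin{lem}\label{lem:rho}
Let $M$ be a $K$-matroid, let $S$ be finite, and let $x$ be a non-loop. Then $ax\in\cl_M(S)$ if and only if $a\le\rho_x(S)$. The operator $\cl_M$ satisfies \textup{(A3)}, and it is the only idempotent operator compatible with $M$.
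\end{lem}
\begin{proof}
Let $\cl$ be idempotent and compatible with $M$. For an expansion $u$ of $x$, put $m=\bigwedge_{e\in\supp u}s_e/u(e)$. The terms of $mu$ lie in $\cl(S)$ by (i), so $mx\in\cl(S)$ by \eqref{eq:expansion} and (C1). Using (i) again, $ax\in\cl(S)$ for all $a\le\rho_x(S)$.

Conversely, let $ax\in\cl_M(S)$ with $a\neq0$. If $K$ is totally ordered, Lemma \ref{lem:farkas} gives an expansion $u$ of $x$ with $au(e)\le s_e$ for all $e$, so $a\le\rho_x(S)$. In general, this case and \eqref{eq:local} give $\pi(a)\le\pi(\rho_x(S))$ for all $\pi$, and again $a\le\rho_x(S)$. This proves the first assertion. Since multiples of loops lie in $\cl(\emptyset)$, it also proves that $\cl=\cl_M$.

For (A3), we may assume that $S$ and $A$ are finite. If $y$ is a loop, take $c=0$. Otherwise put $b=\bigvee A$ and
\[
c=b\wedge\rho_y(S\cup v).
\]
Then $c\in\hull(A)$ and $cy\in\cl_M(S\cup v)$; recall that $-1=1$. For each $\pi$, Lemma \ref{lem:total} gives $c'\le\pi(b)$ with $c'y\in\cl_{\pi M}(\pi S\cup\pi v)$ and $\pi v\in\cl_{\pi M}(\pi S\cup c'y)$. The first of these shows that $c'\le\pi(c)$, so the second holds with $\pi(c)$ in place of $c'$. By \eqref{eq:local}, $v\in\cl_M(S\cup cy)$.
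\end{proof}

\begin{mythm}\label{thm:ordered}
Let $F$ be an idempotent semifield or $\mathbb{S}_\Gamma$. The map $M\mapsto\cl_M$ is a bijection from strong $F$-matroids on $E$ to algebraic closure operators on $\hE$ satisfying \textup{(A1)--(A3)}.
\end{mythm}
\begin{proof}
For algebraic closure operators with $0\in\cl(\emptyset)$, axioms (A1) and (A2) restate (C1) and (C2), and (A3) implies (C3). So an operator satisfying (A1)--(A3) is compatible with a unique $M$, by Propositions \ref{pro:compatible} and \ref{pro:construct}. By Lemmas \ref{lem:total} and \ref{lem:rho}, it equals $\cl_M$. The same lemmas show that every $\cl_M$ satisfies (A3).
\end{proof}

\begin{rmk}
Let $F=\Rmax$. Given (A1), axiom (A2) says that closed sets are downward closed, and that $ax\in\cl(\{bx\})$ with $b<a$ implies $ax\in\cl(\emptyset)$. The latter is the case $S=\emptyset$ of axiom (5) in \cite[Theorem A]{JT}. Replacing a finite set $A$ by its maximum turns (A3) into axiom (4) there. The operator generated by the flats is compatible with $M$, by the proof of Theorem \ref{thm:flats}. By Lemma \ref{lem:total}, the closure operator of \cite{JT} is therefore $\cl_M$.
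\end{rmk}

\section{Simple $K$-matroids as geometric $K$-modules}

Let $K$ be any idempotent semifield and $\OO=\{a\in K\mid a\le1\}$. We write the addition of a $K$-module as $\vee$, and order the module accordingly. The following notions are those of \cite[Section 4]{JT}.

\begin{mydef}
Let $Q$ be a $K$-module.
\begin{enumerate}
\item We write $q\lessdot q'$, and say that $q'$ \emph{weakly covers} $q$, if $q\le q'$ and every element of the interval $[q,q']$ equals $q\vee aq'$ for some $a\in\OO$.
\item An element $p$ is an \emph{atom} if $a\mapsto ap$ is a bijection $\OO\to[0,p]$. The module is \emph{atomic} if every element is a finite join of atoms.
\item The module is \emph{semimodular} if $q\lessdot q'$ implies $q\vee z\lessdot q'\vee z$ for all $z$.
\end{enumerate}
\end{mydef}

A $K$-matroid is \emph{simple} if its underlying matroid is. A \emph{projective equivalence} between $K$-matroids on $E$ and $E'$ is a $K^\times$-equivariant bijection $\hE\to\hE'$ fixing $0$ which identifies their circuits.

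Let $Q_M$ be the set of closures $\cl_M(S)$ of finite sets $S$. By (A1) and (A2) it is a $K$-module under
\[
\cl_M(S)\vee\cl_M(T)=\cl_M(S\cup T),\qquad a\cl_M(S)=\cl_M(aS).
\]
Write $[v]=\cl_M(\{v\})$. The elements $[x]$ with $x\in E$ generate $Q_M$.

\begin{lem}\label{lem:cover}
For $P\in Q_M$ and $v\in\hE$ we have $P\lessdot P\vee[v]$. The atoms of $Q_M$ are exactly the elements $[v]$ with $v\notin\cl_M(\emptyset)$.
\end{lem}
\begin{proof}
Let $P\le W\le P\vee[v]$, and let $w_1,\dots,w_n$ generate $W$. By (A3), $P\vee[w_i]=P\vee c_i[v]$ for some $c_i\in\OO$. With $c=\bigvee c_i$ we get $W=P\vee c[v]=P\vee c(P\vee[v])$.

Let $v\notin\cl_M(\emptyset)$. Then $a\mapsto a[v]$ maps $\OO$ onto the interval below $[v]$ by the first assertion, and is injective by (A2). So $[v]$ is an atom. Conversely, an atom $p$ is nonzero, so it contains some $v\notin\cl_M(\emptyset)$. Then $[v]=ap$ with $a\ne0$, and $p=[a^{-1}v]$.
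\end{proof}

\begin{pro}\label{pro:geometric}
For every $K$-matroid $M$, the module $Q_M$ is finitely generated, atomic and semimodular.
\end{pro}
\begin{proof}
Only semimodularity remains to be shown. Let $P\lessdot P'$ and $Z\in Q_M$, and put $T=P\vee Z$ and $T'=P'\vee Z$.

\underline{Case 1}: Suppose that $K$ is totally ordered. The interval $[P,P']$ is a monotone image of $\OO$, so it is a chain. Let $v_1,\dots,v_n$ generate $P'$, with $n\geq1$. The largest of the elements $P\vee[v_i]$ equals $P'$. For this $i$ we have $T'=T\vee[v_i]$, and $T\lessdot T'$ by Lemma \ref{lem:cover}.

\underline{Case 2}: Let $K$ be arbitrary. By \eqref{eq:local}, each $\pi\in\Pi$ induces a map $Q_M\to Q_{\pi M}$ sending $\cl_M(S)$ to $\cl_{\pi M}(\pi S)$. These maps preserve joins, satisfy $\pi(aW)=\pi(a)\pi W$, and jointly detect the order. For a non-loop $x$, Lemma \ref{lem:rho} shows that there is a largest $a$ with $ax\in W$. We denote it by $\rho_x(W)$, and note that $\pi(\rho_x(W))=\rho_x(\pi W)$.

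We first show that $\pi P\lessdot\pi P'$. Any $W'\in[\pi P,\pi P']$ is generated by finitely many elements $a'x$, with $x$ a non-loop and $a'\le\pi(\rho_x(P'))$. Lift $a'$ to $a\in K$ and replace $a$ by $a\wedge\rho_x(P')$. Then $\pi(a)=a'$ and $ax\in P'$. Joining these lifts to $P$ gives $W\in[P,P']$ with $\pi W=W'$. Since $W=P\vee cP'$ for some $c\in\OO$, we get $W'=\pi P\vee\pi(c)\pi P'$. So $\pi P\lessdot\pi P'$, and Case 1 gives $\pi T\lessdot\pi T'$.

Now let $W\in[T,T']$. Choose generators $b_1x_1,\dots,b_nx_n$ of $T'$, with $b_i\ne0$ and $x_i$ non-loops, and put
\[
a=1\wedge\bigwedge_i\frac{\rho_{x_i}(W)}{b_i}.
\]
Then $T\vee aT'\le W$. For each $\pi$ we have $\pi W=\pi T\vee a'\pi T'$ for some $a'\le1$. Here $a'\pi(b_i)\le\pi(\rho_{x_i}(W))$ for all $i$, so $a'\le\pi(a)$. Thus $\pi W\le\pi(T\vee aT')$ for all $\pi$, and $W=T\vee aT'$.
\end{proof}

\begin{mythm}\label{thm:modules}
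The map $M\mapsto Q_M$ induces a bijection from projective equivalence classes of simple $K$-matroids to isomorphism classes of finitely generated atomic semimodular $K$-modules.
\end{mythm}
\begin{proof}
A projective equivalence identifies the cocircuits, and hence the closure operators. So the map is well defined by Proposition \ref{pro:geometric}.

\underline{Injectivity}: Let $M$ be simple. By Lemma \ref{lem:cover} and (A2), $v\mapsto[v]$ is an equivariant bijection from $\hE\setminus\{0\}$ to the atoms of $Q_M$. For finite $S$ we have $v\in\cl_M(S)$ if and only if $[v]\le\bigvee_{w\in S}[w]$. So an isomorphism $Q_M\cong Q_{M'}$, with $M'$ simple, induces an equivariant bijection $\hE\to\hE'$ which preserves closure. Transporting $M$ along it gives a $K$-matroid with the same closure operator as $M'$. By Theorem \ref{thm:ordered}, this matroid is $M'$.

\underline{Surjectivity}: Let $Q$ be finitely generated, atomic and semimodular. Multiplication by an element of $K^\times$ is an automorphism of $Q$, so $K^\times$ permutes the atoms. If $p$ is an atom, then $a\mapsto ap$ is injective on all of $K$: divide an equation $ap=bp$ by $a\vee b$ when this is nonzero. Consequently
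\begin{equation}\label{eq:atom}
ap\le bp\iff a\le b.
\end{equation}
Since $Q$ is finitely generated and atomic, it is generated by finitely many atoms $p_i$. Any atom $p$ lies above some nonzero $cp_i$, and then $cp_i$ is a multiple of $p$. So there are finitely many orbits of atoms. Let $E$ be a set of representatives. Then $\hE$ is identified with the set of atoms together with $0$. Define an algebraic closure operator on $\hE$ by
\[
\cl(S)=\Big\{v\in\hE\ \Big|\ v\le\bigvee S'\text{ for some finite }S'\subseteq S\Big\}.
\]
Axiom (A1) is clear, and (A2) follows from \eqref{eq:atom}. For (A3), suppose that $v\le z\vee by$, where $z$ is a finite join of elements of $S$ and $b$ is a finite join of elements of $A$. Since $by$ is an atom or zero, $0\lessdot by$. By semimodularity, $z\lessdot z\vee by$. Hence for some $a\in\OO$,
\[
z\vee v=z\vee a(z\vee by)=z\vee aby,
\]
and (A3) holds with $c=ab$.

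By Theorem \ref{thm:ordered}, $\cl=\cl_M$ for a $K$-matroid $M$. It has no loops, since $\cl(\emptyset)=\{0\}$. It has no parallel pairs, since $\cl(\{x\})=\OO x$ for $x\in E$. Finally, for finite $S$ the set $\cl(S)$ consists of the elements of $\hE$ below $\bigvee S$. So $\cl(S)\mapsto\bigvee S$ is a well defined injective homomorphism $Q_M\to Q$. It is surjective because $Q$ is atomic.
\end{proof}

\begin{rmk}
Strong torsion-freeness in \cite{JT} requires that, for $q\le q'$ and $a,b\in\OO$, the equation $q\vee aq'=q\vee bq'$ imply $a=b$ or $q\vee aq'=q$. By Theorem \ref{thm:modules} and \cite[Theorem D(1)]{JT}, every finitely generated atomic semimodular $\Rmax$-module has this property. So that hypothesis in \cite[Theorem D]{JT} is redundant.

If $K$ is not totally ordered, the hypothesis has to be omitted, since no module with an atom $p$ satisfies it. Indeed, dividing two incomparable elements by their join gives $a,b<1$ with $a\vee b=1$. Then $q=ap$ and $q'=p$ satisfy $q\vee bq'=q\vee q'\ne q$, although $b\ne1$.
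\end{rmk}

\end{document}
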